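# A short proof of the $L^2$ de Rham and Hodge theorems for stratified pseudomanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bei identified the maximal and minimal $L^2$ cohomology of a compact stratified pseudomanifold carrying a quasi edge metric with weights with intersection cohomology for two general perversities. We give a short proof of this theorem in full. The analysis on a cone is reduced to one elementary Poincaré inequality, valid in every degree and for every weight. No structure is needed for the metrics on the links.

## 1. The theorem

Let $M$ be a Riemannian manifold, possibly incomplete or disconnected. Forms are real and derivatives are distributional. Let $D^k(M)$ be the space of $k$-forms $\alpha$ with $\alpha,d\alpha\in L^2$. This is the domain of $d_{\max}$. The complex $D(M)$ and its cohomology $H^*_{\max}(M)$ depend only on the quasi-isometry class of the metric.

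Let $d_{\min}$ be the closure of $d$ on compactly supported smooth forms, and $H^*_{\min}(M)$ its cohomology. The formal adjoint $\delta$ has the corresponding extensions $\delta_{\min}=d_{\max}^*$ and $\delta_{\max}=d_{\min}^*$. Put
$$\mathcal H_{\rm abs}=\ker d_{\max}\cap\ker\delta_{\min},\qquad \mathcal H_{\rm rel}=\ker d_{\min}\cap\ker\delta_{\max}.$$

Now let $X$ be a compact oriented $n$-dimensional smoothly stratified pseudomanifold with a Thom–Mather stratification. Strata of codimension one are allowed. Let $g$ be a *quasi edge metric with weights* on $M=\operatorname{reg}X$ [Be, Definition 10].

After shrinking the bases of the charts in that definition to cubes, we have the following. Each singular stratum $Y$ has a weight $c=c_Y>0$, and each $x\in Y$ is the centre of a stratified chart
$$N\cong(-1,1)^m\times \operatorname{Cone}(L),\qquad \operatorname{Cone}(L)=[0,1)\times L\,/\,\{0\}\times L,$$
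which is a diffeomorphism on regular parts and in which $g$ is quasi-isometric to
$$dy^2+dr^2+r^{2c}g_F. \tag{1}$$
Here $m=\dim Y$, the link $L$ is compact of dimension $l=l_Y=\operatorname{codim}Y-1$, and $g_F$ is some Riemannian metric on $F=\operatorname{reg}L$.

Let $p(Y)$ be the greatest integer strictly less than $\frac l2+\frac1{2c}$ if $l>0$, and let $p(Y)=0$ if $l=0$. In both cases,
$$\text{for }0\le k\le l:\qquad k\le p(Y)\iff\int_0^1r^{c(l-2k)}\,dr<\infty. \tag{2}$$
The complementary perversity is $q(Y)=\operatorname{codim}Y-2-p(Y)$.

As in [Be], $I^pH^k(X)=I^pH^k(X;\mathcal R_0)$ is the dual of Friedman's singular intersection homology with stratified real coefficients. That homology is called non-GM intersection homology in [F2, FM].

**Theorem** (Bei [Be, Theorem 4]). *For every $k$,*
$$I^qH^k(X)\cong H^k_{\max}(M)\cong\mathcal H^k_{\rm abs}(M),\qquad I^pH^k(X)\cong H^k_{\min}(M)\cong\mathcal H^k_{\rm rel}(M),$$
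*and these spaces are finite dimensional.*

## 2. Earlier proofs and what is new

Cheeger [Ch] treated conical and horn metrics and the middle perversity. Nagase [N1, N2] reached other perversities by varying the exponents, and gave a proof using the sheaf axioms of Goresky and MacPherson [GM]. See also Brasselet, Hector and Saralegi [BHS]. Youssin [Yo] treated $L^p$ cohomology and general horns. Hunsicker and Mazzeo [HM] and Hunsicker [Hu] treated both closed extensions in depth one. The statement above is Bei's.

The main work is the cohomology of a cone. Cheeger's method, followed in [Be], uses one radial homotopy operator in low degrees and another in high degrees. A further limiting argument covers the critical degree that both can miss. Another route to the cone is Zucker's Künneth theorem for warped products [Zu], which separates variables under closed range hypotheses.

Only the proof below is new. It keeps the sheaf axioms as its topological input and makes two changes.

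1. **One inequality treats all degrees.** We first find a primitive while ignoring integrability at the vertex. Lemma 2 shows that it becomes square integrable after subtracting a closed form on the link. This lemma and its corollary replace Propositions 10–17, Theorem 3 and Corollary 3 of [Be] (arXiv numbering). There is no critical case. We need no warped Künneth theorem, Hardy inequality, Green operator or approximation by smooth forms.

2. **The induction stays inside $X$.** We obtain closed range on the link from a punctured neighbourhood in $X$, so we never need to know that $g_F$ is itself a quasi edge metric. This removes the reduction to rigid iterated metrics and the existence and comparison results behind it [Be, Propositions 8 and 9, Corollary 2]. Partitions of unity also need no induction.

Lemma 1 is the standard cylinder lemma (compare [Ch]), and we prove it in the form we need. Lemma 2 adapts the classical tensorization argument for Poincaré inequalities. The general idea of splitting forms orthogonally along the link goes back to the separation of variables of Cheeger and Zucker.

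## 3. Quoted facts

We use one standard consequence of the open mapping and closed range theorems.

**(H)** Let $T$ be a closed, densely defined operator between Hilbert spaces, whose range has finite codimension in a closed subspace. Then $T$ and $T^*$ have closed range. If $P$ is the orthogonal projection onto $\ker T$, there is $K\ge1$ with $\|u-Pu\|\le K\|Tu\|$ on the domain of $T$.

We also use three topological facts. None involves a metric. In them, $p$ and $q$ are any complementary general perversities.

**(T1)** Let $V$ be an oriented stratified pseudomanifold, not necessarily compact. Let $\mathcal S$ be a bounded complex of fine sheaves of real vector spaces on $V$, zero in negative degrees, which resolves the constant sheaf $\mathbb R$ on $\operatorname{reg}V$. Suppose that at each point $x$ of each singular stratum $Y$ the following holds, with $U$ running over small open neighbourhoods of $x$:

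> $(*_x)$ The restriction map $\varinjlim H^k(\mathcal S(U))\to\varinjlim H^k(\mathcal S(U\setminus Y))$ is bijective for $k\le p(Y)$, and its source is zero for $k>p(Y)$.

Then $H^k(\mathcal S(V))\cong I^qH^k(V)$ for all $k$.

These are the Goresky–MacPherson axioms, written for fine sheaves, whose direct images and global sections need not be derived. They characterize the Deligne sheaf of perversity $p$ [F1, §3]. Its hypercohomology is $I^qH^*(V)$ [FM, §4].

**(T2)** If $L$ is a compact stratified pseudomanifold, then $I^qH^k(\mathbb R^j\times L)\cong I^qH^k(L)$, and this space is finite dimensional [F2, §6.3].

**(T3)** If $X$ is compact, oriented and $n$-dimensional, then $I^qH^{n-k}(X)$ and $I^pH^k(X)$ are dual [F1, §4].

## 4. Cylinders and cones

In this section $F$ is any Riemannian manifold of dimension $l$, and $\|\cdot\|$ is the $L^2$ norm of forms on $F$. Let $J$ be a bounded open interval with coordinate $r$.

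Call a form on $J\times F$ *tangential* if it has no $dr$ component. We regard such a form as a function of $r$ with values in forms on $F$. We identify forms on $F$ with their pullbacks, which are the constant functions. For tangential $\phi$ and $\omega$,
$$d(\phi+dr\wedge\omega)=d_F\phi+dr\wedge(\phi'-d_F\omega), \tag{3}$$
where the prime denotes $\partial_r$.

Give $J\times F$ the product metric. Let $D_{\rm loc}(J;F)$ be the complex of forms on $J\times F$ that lie in $D(J_0\times F)$ for every open interval $J_0\Subset J$.

**Lemma 1.** *Every closed $\alpha\in D^k_{\rm loc}(J;F)$ can be written as*
$$\alpha=\gamma+d\beta,$$
*with $\gamma\in D^k(F)$ closed and $\beta\in D^{k-1}_{\rm loc}(J;F)$ tangential. The pullback maps from $D(F)$ to $D_{\rm loc}(J;F)$ and to $D(J\times F)$ induce isomorphisms in cohomology.*

*Proof.* Fix $0\le\rho\in C_c^\infty(J)$ with integral $1$. For a tangential form $u$ with distribution coefficients, put $\bar u=\int\rho\,u\,dr$. This averaging commutes with $d_F$ and fixes forms independent of $r$.

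Write $\alpha=\phi+dr\wedge\omega$. Both $\phi$ and $\omega$ are locally square integrable functions of $r$ with values in $L^2$ forms on $F$. Let $\beta$ be the antiderivative of $\omega$ with $\bar\beta=0$. Then
$$\gamma:=\alpha-d\beta=\phi-d_F\beta$$
is closed and tangential, so $\gamma'=0$ by (3). Hence
$$\gamma=\bar\gamma=\bar\phi-d_F\bar\beta=\bar\phi,$$
which is an $L^2$ form on $F$. Since $d\beta=\alpha-\gamma$, we have $\beta\in D_{\rm loc}(J;F)$.

If $\alpha\in D(J\times F)$, then $\|\beta(r)\|\le\int_J\|\omega\|<\infty$, so $\beta\in D(J\times F)$. Thus both pullback maps are surjective in cohomology.

For injectivity, suppose that $\gamma\in D(F)$ equals $d(\xi+dr\wedge\eta)$ in either complex, with $\xi,\eta$ tangential. Then $\gamma=d_F\xi$. Averaging gives $\gamma=d_F\bar\xi$ with $\bar\xi\in L^2$. ∎

Now take $J=(0,\varepsilon)$ with $\varepsilon\le1$, and fix $c>0$. Let $C=C_\varepsilon$ be $J\times F$ with the metric $dr^2+r^{2c}g_F$. Then $D(C)\subset D_{\rm loc}(J;F)$, and the norm of a $k$-form on $C$ is given by
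$$\|\phi+dr\wedge\omega\|_C^2=\int_J\big(w_k\|\phi\|^2+w_{k-1}\|\omega\|^2\big)\,dr,\qquad w_j(r)=r^{c(l-2j)}. \tag{4}$$
We use two properties of these weights: **each $w_j$ is monotone, and $w_{k-1}\le w_k$.**

For the rest of this section, assume that $H^k_{\max}(F)$ is finite dimensional. Let $P$ be the orthogonal projection onto the closed $L^2$ forms of degree $k-1$ on $F$. By (H), there is $K\ge1$ such that
$$\|u-Pu\|\le K\|d_Fu\|\qquad\text{for }u\in D^{k-1}(F). \tag{5}$$

**Lemma 2** (Poincaré inequality on the cone). *If $\beta\in D^{k-1}_{\rm loc}(J;F)$ is tangential and $\|d\beta\|_C<\infty$, there is a closed $z\in D^{k-1}(F)$ with*
$$\|\beta-z\|_C\le K\|d\beta\|_C.$$

*Proof.* By (3), the functions $\beta$, $\beta'$ and $d_F\beta$ are locally square integrable in $r$, with values in $L^2$ forms on $F$. In particular, $\beta$ is locally absolutely continuous.

The integral of $(\beta,d_F\beta)$ against any test function of $r$ lies in the graph of $d_{\max}$ on $F$, which is closed. So $(\beta(r),(d_F\beta)(r))$ lies in that graph for almost every $r$. We may therefore apply (5) on almost every slice.

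Put $w=w_{k-1}$. Let $e=\varepsilon$ if $w$ is nondecreasing, and $e=0$ otherwise. On the interval $J_r$ between $r$ and $e$ we have $w\ge w(r)$. Since $|J_r|\le1$, the Cauchy–Schwarz inequality gives
$$w(r)\Big(\int_{J_r}\|\beta'\|\Big)^2\le\int_Jw\|\beta'\|^2<\infty. \tag{6}$$
Hence $z=\lim_{r\to e}P\beta(r)$ exists in $L^2$. It is closed, and $\|P\beta(r)-z\|\le\int_{J_r}\|\beta'\|$.

Now apply Pythagoras' theorem. Bound the first term by (6) and $|J|\le1$, and the second by (5) and $w_{k-1}\le w_k$:
$$\begin{aligned}
\|\beta-z\|_C^2&=\int_Jw_{k-1}\|P\beta-z\|^2+\int_Jw_{k-1}\|\beta-P\beta\|^2\\
&\le\int_Jw_{k-1}\|\beta'\|^2+K^2\int_Jw_k\|d_F\beta\|^2\\
&\le K^2\|d\beta\|_C^2 .\qquad ∎
\end{aligned}$$

**Corollary 3** (cone formula). *Assume that $H^k_{\max}(F)$ is finite dimensional. If $w_k$ is integrable, pullback is an isomorphism $H^k_{\max}(F)\to H^k_{\max}(C)$. Otherwise $H^k_{\max}(C)=0$.*

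*Proof.* Let $\alpha\in D^k(C)$ be closed, and write $\alpha=\gamma+d\beta$ as in Lemma 1. The subspace $d_FD^{k-1}(F)$ is closed by (H). Adding a constant to $\beta$, we may therefore assume that $\gamma$ is orthogonal to it.

Then $\gamma\perp d_F\beta(r)$ for almost every $r$, so (4) gives
$$\|\alpha\|_C^2=\int_Jw_k\|\gamma\|^2\,dr+\|d\beta\|_C^2 .$$
Both terms on the right are thus finite. By Lemma 2, $d\beta=d(\beta-z)$ is exact in $D(C)$, so $[\alpha]=[\gamma]$.

If $w_k$ is not integrable, finiteness of the first term forces $\gamma=0$.

If $w_k$ is integrable, so is $w_{k-1}$. Pullback is then well defined on $H^k_{\max}(F)$, and we have shown that it is surjective. It is injective by Lemma 1, because $D(C)\subset D_{\rm loc}(J;F)$. ∎

## 5. Proof of the theorem

### Step 1. The sheaf

For $U\subset X$ open, let $\mathcal L^k(U)$ consist of the $k$-forms $\alpha$ on $U\cap M$ such that each point of $U$ has an open neighbourhood $W\subset U$ with $\alpha|_{W\cap M}\in D^k(W\cap M)$. This is a complex of sheaves on $X$ in degrees $0,\dots,n$. Compactness gives $\mathcal L(X)=D(M)$.

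Apply Lemma 1 $n$ times, starting from a point. It shows that the maximal cohomology of a cube is $\mathbb R$ in degree $0$ and vanishes in other degrees. So $\mathcal L$ resolves the constant sheaf on $M$.

By the Leibniz rule, $\mathcal L^k$ is a module over the continuous functions on $X$ that are smooth on $M$ and whose differential is bounded locally on $X$. Every point has bump functions of this kind with arbitrarily small support. At a singular point, take a smooth bump function of $(y,r)$ alone, whose differential is bounded by (1). Normalizing locally finite families of bumps gives partitions of unity. So $\mathcal L^k$ is fine, on $X$ and on each open subset.

We verify $(*_x)$ for $\mathcal L$ by induction on the codimension of the stratum $Y$ containing $x$. Fix a chart $N$ at $x$ as in (1).

### Step 2. Local models

For $0<\varepsilon\le1$, put $Q_\varepsilon=(-\varepsilon,\varepsilon)^m$. Since $L$ is compact, the sets $N_\varepsilon=\{y\in Q_\varepsilon,\ r<\varepsilon\}$ form a neighbourhood basis at $x$. Consider the complexes
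$$A_\varepsilon=D(Q_\varepsilon\times C_\varepsilon)\ \subset\ B_\varepsilon=D_{\rm loc}\big((0,\varepsilon);\,Q_\varepsilon\times F\big).$$

Where $r$ is bounded away from $0$, the metric (1) is quasi-isometric to the product metric. Together with compactness of $L$, this shows that inclusion and restriction give compatible maps
$$A_\varepsilon\to\mathcal L(N_\varepsilon)\to A_{\varepsilon/2},\qquad B_\varepsilon\to\mathcal L(N_\varepsilon\setminus Y)\to B_{\varepsilon/2}. \tag{7}$$
So the map in $(*_x)$ is the direct limit, as $\varepsilon\to0$, of the maps
$$H^k(A_\varepsilon)\to H^k(B_\varepsilon). \tag{8}$$
By Lemma 1, applied $m$ and $m+1$ times respectively, pullback gives isomorphisms
$$H^k_{\max}(C_\varepsilon)\cong H^k(A_\varepsilon),\qquad H^k_{\max}(F)\cong H^k(B_\varepsilon). \tag{9}$$

### Step 3. The link has finite-dimensional cohomology

Let $V=N\setminus Y\cong\mathbb R^{m+1}\times L$, with the orientation and perversities inherited from $X$. Its singular strata have smaller codimension than $Y$. There are none if $\operatorname{codim}Y=1$, which starts the induction.

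By the inductive hypothesis, (T1) applies to $\mathcal L|_V$. Hence $H^k(\mathcal L(V))\cong I^qH^k(V)$, which is finite dimensional by (T2).

By (7), the isomorphism $H^k_{\max}(F)\to H^k(B_{1/2})$ in (9) factors through $H^k(\mathcal L(V))$. So $H^k_{\max}(F)$ is finite dimensional for every $k$, and Corollary 3 applies in every degree.

### Step 4. The axioms

Combine Corollary 3 with (2) and (9).

- If $k>l$, then $H^k_{\max}(F)=0$, and both sides of (8) vanish.
- If $k\le l$ and $k\le p(Y)$, pullback identifies both sides of (8) with $H^k_{\max}(F)$. The map (8) commutes with pullback, so it is bijective.
- If $p(Y)<k\le l$, the source of (8) vanishes.

This proves $(*_x)$ and completes the induction. By (T1),
$$H^k_{\max}(M)=H^k(\mathcal L(X))\cong I^qH^k(X),$$
and this space is finite dimensional by (T2).

### Step 5. Harmonic forms and the minimal complex

By (H), the operators $d_{\max}$ and $\delta_{\min}=d_{\max}^*$ have closed range in every degree. Up to sign, the Hodge star interchanges $d_{\min}$ with $\delta_{\min}$, and $d_{\max}$ with $\delta_{\max}$. So $d_{\min}$ also has closed range, and the star maps $\mathcal H^k_{\rm rel}$ isomorphically onto $\mathcal H^{n-k}_{\rm abs}$.

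For either extension of $d$, the harmonic space is the orthogonal complement of the range inside the kernel. Since the ranges are closed,
$$H^k_{\max}(M)\cong\mathcal H^k_{\rm abs}(M),\qquad H^k_{\min}(M)\cong\mathcal H^k_{\rm rel}(M).$$
Finally, (T3) and finite dimensionality give
$$\mathcal H^k_{\rm rel}(M)\cong\mathcal H^{n-k}_{\rm abs}(M)\cong I^qH^{n-k}(X)\cong I^pH^k(X).$$
This proves the theorem. ∎

**Remark** (prescribing the perversity). Suppose that $p(Y)\ge\lfloor l_Y/2\rfloor$ for all $Y$, and that $p(Y)=0$ in codimension one. The weights
$$c_Y=\frac1{2p(Y)+2-l_Y}$$
are positive and have associated perversity $p$. Bei's corollary on realizing perversities [Be, Theorem 5] then follows, as in that paper, from the theorem and the existence of metrics with prescribed weights. That existence statement is neither used nor reproved above.

## References

[Be] F. Bei, *General perversities and $L^2$ de Rham and Hodge theorems for stratified pseudomanifolds*, Bull. Sci. Math. 138 (2014), 2–40; arXiv:1107.3972.

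[BHS] J.-P. Brasselet, G. Hector, M. Saralegi, *$L^2$-cohomologie des espaces stratifiés*, Manuscripta Math. 76 (1992), 21–32.

[Ch] J. Cheeger, *On the Hodge theory of Riemannian pseudomanifolds*, Proc. Sympos. Pure Math. 36, Amer. Math. Soc., 1980, 91–146.

[F1] G. Friedman, *Intersection homology with general perversities*, Geom. Dedicata 148 (2010), 103–135.

[F2] G. Friedman, *Singular Intersection Homology*, Cambridge University Press, 2020.

[FM] G. Friedman, J. E. McClure, *Intersection homology duality and pairings: singular, PL, and sheaf-theoretic*, Algebr. Geom. Topol. 21 (2021); arXiv:1812.10585.

[GM] M. Goresky, R. MacPherson, *Intersection homology II*, Invent. Math. 72 (1983), 77–129.

[Hu] E. Hunsicker, *Hodge and signature theorems for a family of manifolds with fibre bundle boundary*, Geom. Topol. 11 (2007), 1581–1622.

[HM] E. Hunsicker, R. Mazzeo, *Harmonic forms on manifolds with edges*, Int. Math. Res. Not. 2005, no. 52, 3229–3272.

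[N1] M. Nagase, *$L^2$-cohomology and intersection homology of stratified spaces*, Duke Math. J. 50 (1983), 329–368.

[N2] M. Nagase, *Sheaf theoretic $L^2$-cohomology*, Adv. Stud. Pure Math. 8 (1987), 273–279.

[Yo] B. Youssin, *$L^p$ cohomology of cones and horns*, J. Differential Geom. 39 (1994), 559–603.

[Zu] S. Zucker, *$L_2$ cohomology of warped products and arithmetic groups*, Invent. Math. 70 (1982), 169–218.
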